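\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[prop]{Question}
\newtheorem{remark}[prop]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vp}{\mathrm{VP}}
\newcommand{\vnp}{\mathrm{VNP}}
\newcommand{\stable}[1]{\textrm{\upshape Stable-}#1}
\newcommand{\newton}[1]{\textrm{\upshape Newton-}#1}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title{Degenerations of VP and VNP via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
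\maketitle

\begin{abstract}
A basic question in geometric complexity theory is which limits of families in VP belong to VNP. Grochow, Mulmuley, and Qiao considered three kinds of limits (stable, Newton, and p-definable one-parameter degenerations) and proved that $\stable{\vp}\subseteq\newton{\vp}\subseteq\vp^*\subseteq\vnp$ and $\stable{\vnp}=\newton{\vnp}=\vnp^*=\vnp$.

We give a short proof of their theorem over every algebraically closed field. The main inclusion, $\vnp^*\subseteq\vnp$, follows from one explicit identity, which writes a degeneration of $g$ as a sum of values of $g$ itself. The proof uses no VNP-complete family, no form of Valiant's criterion, no simulation of Boolean machines, and no conversion of circuits into formulas.
\end{abstract}

\section{Introduction}\label{sintro}

Geometric complexity theory replaces Valiant's class $\vp$ \cite{Val79} by its closure $\overline{\vp}$, which also contains the limits of polynomials with small circuits. How much this adds is poorly understood, and even the inclusion $\overline{\vp}\subseteq\vnp$ is a long-standing problem; cf.\ the survey \cite{DL}. Grochow, Mulmuley, and Qiao \cite{GMQ} showed that three natural ways of taking limits do stay within $\vnp$. This article gives a simpler proof of their result. Throughout, the base field $\F$ is algebraically closed, of any characteristic.

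\subsection{Three kinds of degeneration}

A \emph{stable} degeneration of a polynomial $g$ is a point of the closed orbit in the $\SL$-orbit closure of $g$. A \emph{Newton} degeneration is the part of $g$ supported on a face of its Newton polytope. A \emph{p-definable one-parameter} degeneration is the limit of $g$ along a curve of affine substitutions, where the curve may have exponential degree but its coefficients are given by a small circuit. Applied to a class $\cC$, these operations yield classes $\stable{\cC}$, $\newton{\cC}$, and $\cC^*$; cf.\ Section~\ref{sdefine}.

\begin{theorem}[Grochow, Mulmuley, and Qiao \cite{GMQ}]\label{tmain}
\leavevmode

\noindent (a) $\stable{\vnp}=\newton{\vnp}=\vnp^*=\vnp$.

\noindent (b) $\stable{\vp}\subseteq\newton{\vp}\subseteq\vp^*\subseteq\vnp$.
\end{theorem}

\subsection{On the proof and earlier work}

The main step is $\vnp^*\subseteq\vnp$. Here we are given $g$ in $\vnp$ and exponentially many vectors $v_k$ of affine forms, and we need the constant term in $t$ of $g(\sum_k t^kv_k)$. The obstacle is that the exponential sum is \emph{inside} $g$, whereas the definition of $\vnp$ allows such a sum only outside.

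The earlier arguments known to us bring $g$ into a form that can be multiplied out. The proof in \cite{GMQ} invokes the $\vnp$-completeness of the permanent, or of the Hamiltonian cycle polynomial in characteristic two. It then outlines a circuit for the contribution of each permutation to each monomial, and appeals to \cite{Val79} again to pass from the coefficients back to the polynomial. Alternatively, one can extract the constant term by interpolation at exponentially many points. Dutta and Lysikov \cite{DL} describe the result in this way, and Bhargav, Dwivedi, and Saxena \cite{BDS24} use such interpolation for their presentable border classes over finite fields. The inner sum can then be handled by the closure of $\vnp$ under composition \cite{Val82}. The usual proof of that closure property rests on the theorem that formulas suffice in the definition of $\vnp$; cf.\ \cite{MP08,BDS25}.

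We keep the interpolation step, which goes back to Strassen \cite{Str73} and Bini \cite{Bini}, but we treat $g$ as a black box. If $g$ has degree $d$, its finite differences of order $d+1$ vanish. So its value at a sum of any number of vectors is an integer combination of its values at subsums of at most $d$ vectors (Lemma~\ref{ldiff}). This moves the exponential sum outside $g$, and the resulting identity~\eqref{emain} can be checked directly against the definition of $\vnp$. Lemma~\ref{ldiff} is a classical form of inclusion--exclusion. Our contribution is the observation that it replaces the structure theory of $\vnp$ in this proof.

The other two inclusions follow the same ideas as in \cite{GMQ}, and we prove them in full. For stable degenerations, \cite{GMQ} quotes the Hilbert--Mumford--Kempf criterion. We give instead the argument of Mumford \cite{GIT} and Kempf \cite{Kempf} in the case at hand, where it amounts to comparing coefficients after a Smith normal form.

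\subsection{On the degree of the coefficient circuits}\label{sdegree}

We take the small circuit describing a p-definable degeneration to be small in the sense of $\vp$, that is, of polynomial size and degree. The degree bound is not written out in \cite{GMQ}, but the proof there needs it, since its last step treats a Boolean sum involving this circuit as a $\vnp$ expression. Without the bound, that argument and identity~\eqref{emain} both give only membership in Malod's unbounded-degree class $\vnp_{\mathrm{nb}}$ \cite{Malod}. As a supplement, we show that the bound can be dropped in positive characteristic. We do not claim that it can be dropped in characteristic zero.

\subsection{Organization}

Section~\ref{sprelim} fixes notation and lists the three textbook facts that we use. Section~\ref{sdefine} defines the degenerations and shows that Newton degenerations are p-definable. Section~\ref{sproof} completes the proof of Theorem~\ref{tmain}. Section~\ref{sadditional} contains the supplement just mentioned.

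\section{Preliminaries}\label{sprelim}

All families $\{f_n\}$ have $\poly(n)$ variables, and we often drop the index $n$. A family is in $\vp$ if its degree and its circuit size over $\F$ are $\poly(n)$. Circuits are non-uniform and may use any constants in $\F$. A family $\{f_n\}$ is in $\vnp$ if $f_n(x)=\sum_{e\in\{0,1\}^{\poly(n)}}h_n(x,e)$ for some $\{h_n\}\in\vp$. A \emph{linear projection} of a polynomial is the result of substituting affine forms for its variables. It is immediate from the definitions that $\vp$ and $\vnp$ are closed under linear projections and under multiplication by a new variable.

We identify an integer $0\le u<2^L$ with its string of bits $(u_0,\dots,u_{L-1})$, where $u=\sum_i2^iu_i$. For $\zeta\in\F\setminus\{0\}$, put
\begin{equation}\label{egadgets}
\LT(u,z)=\sum_{i}(1-u_i)z_i\prod_{j>i}\bigl(1-(u_j-z_j)^2\bigr),
\qquad
P_\zeta(u,z)=\prod_{i,j}\Bigl(1+\bigl(\zeta^{2^{i+j}}-1\bigr)u_iz_j\Bigr).
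\end{equation}
Both have size and degree $O(L^2)$. On Boolean inputs, $\LT(u,z)$ is $1$ if $u<z$ and $0$ otherwise, and $P_\zeta(u,z)=\zeta^{uz}$.

For a matrix $A$, let $(g\circ A)(x)=g(Ax)$. We write $O(t)$ for a polynomial in $x$ with coefficients in $t\F[[t]]$, so that $\lim_{t\to0}G=f$ means $G=f+O(t)$. We use the following standard facts. None of them is needed for the main step $\vnp^*\subseteq\vnp$.

\begin{enumerate}
\item[(F1)] \emph{Curve selection} (cf.\ \cite[\S20.6]{BCS}, \cite[\S1]{Kempf}). If $f$ is in the Zariski closure of the $\SL(m,\F)$-orbit of $g$, then $g\circ A=f+O(t)$ for some $A\in\SL(m,\F((t)))$.
\item[(F2)] \emph{Smith normal form.} Every $A\in\GL(m,\F((t)))$ equals $U\,\diag(t^{w_1},\dots,t^{w_m})\,V$ for some $U,V\in\GL(m,\F[[t]])$ and $w\in\Z^m$.
\item[(F3)] \emph{Minimal faces} \cite[\S8.5]{Schrijver}. A nonempty real polyhedron $\{w: Bw\ge b\}$ contains a nonempty affine space $\{w:B'w=b'\}$, where $(B',b')$ consists of some of the rows of $(B,b)$.
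\end{enumerate}

\section{Degenerations of VP and VNP}\label{sdefine}

We now recall the definitions from \cite{GMQ}. From here on, $\cC$ denotes either $\vp$ or $\vnp$.

\subsection{Stable degeneration}

Let $f,g\in\F[x_1,\dots,x_m]$. Call $f$ a \emph{stable degeneration} of $g$ if the $\SL(m,\F)$-orbit of $f$ is closed and lies in the closure of the $\SL(m,\F)$-orbit of $g$. The class $\stable{\cC}$ consists of the families in $\cC$ and their termwise stable degenerations.

\subsection{Newton degeneration}

Let $g=\sum_e g_ey^e\in\F[y_1,\dots,y_l]$, and let $\ell$ be an affine function on $\R^l$ such that $\ell(e)\ge0$ whenever $g_e\ne0$. The equation $\ell=0$ cuts out a face $Q$ of the Newton polytope of $g$, and $g|_Q=\sum_{\ell(e)=0}g_ey^e$ is the \emph{Newton degeneration} of $g$ to $Q$. The class $\newton{\cC}$ consists of the linear projections of termwise Newton degenerations of families in $\cC$.\footnote{We allow $Q$ to be empty or the whole polytope. This does not enlarge the class: for $g\neq0$, the polynomial $y_0g$ is the degeneration of $1+y_0g$ to a nonempty proper face, and it projects to both $g$ and $0$.}

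\subsection{P-definable one-parameter degeneration}\label{spdef}

A family $\{f_n(x_1,\dots,x_m)\}$ is in $\cC^*$ if there are $\{g_n(y_1,\dots,y_l)\}\in\cC$, a positive integer $K\le2^{\poly(n)}$, and a family of \emph{coefficient circuits} $\{C_n\}\in\vp$, such that
\begin{equation}\label{edef}
f=\lim_{t\to0}\,g\Bigl(\sum_{a=0}^{2K}t^{a-K}v(a,x)\Bigr),
\quad\text{where}\quad
v(a,x)=\Bigl(C(i,0,a)+\sum_{j=1}^mC(i,j,a)\,x_j\Bigr)_{1\le i\le l}.
\end{equation}
The circuit $C$ receives $i$, $j$, and $a$ in binary. Thus an exponent $k\in[-K,K]$ of $t$ is encoded by the bits of $a=k+K$.\footnote{Encoding $k$ with a sign bit gives the same class. The carries in adding a constant are comparisons, so by \eqref{egadgets} each encoding can be computed from the other in polynomial size and degree.}

\begin{lemma}\label{lnewton}
$\newton{\cC}\subseteq\cC^*$.
\end{lemma}

\begin{proof}
Let $f=g|_Q(\lambda_1(x),\dots,\lambda_l(x))$, where $\{g_n\}\in\cC$ and the $\lambda_i$ are affine forms. Let $d=\max(1,\deg g)$. Consider the following constraints on $(w_0,\dots,w_l)$, one for each $e$ with $g_e\ne0$:
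\[
w_0+\sum_{i\ge1} w_ie_i=0\ \text{ if } e\in Q,
\qquad
w_0+\sum_{i\ge1} w_ie_i\ge1\ \text{ if } e\notin Q.
\]
A multiple of the function $\ell$ defining $Q$ gives a real solution. By (F3) and Cramer's rule, there is a solution whose nonzero coordinates are quotients of minors of the augmented matrix, with a common denominator. Multiplying by the absolute value of this denominator preserves the constraints. So there is an integer solution with $|w_i|\le K:=(l+1)!\,d^{\,l+1}$.

In the polynomial $y_0g$, whose family is in $\cC$, substitute $y_0=t^{w_0}$ and $y_i=t^{w_i}\lambda_i(x)$. By the constraints, the result is $f+O(t)$. This substitution has at most $(l+1)(m+1)$ nonzero coefficients $c_z$, where $z$ is the bit string encoding the position $(i,j,a)$. Hence
\[
C(Z)=\sum_{z:\,c_z\ne0}c_z\prod_\nu\bigl(1-(Z_\nu-z_\nu)^2\bigr)
\]
is a coefficient circuit of polynomial size and degree.
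\end{proof}

\section{\texorpdfstring{$\stable{\vnp}=\newton{\vnp}=\vnp^*=\vnp$}{Stable-VNP = Newton-VNP = VNP* = VNP}}\label{sproof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
Lemma~\ref{lnewton}, together with Theorems~\ref{tstable} and~\ref{tstar} below, gives
\[
\cC\subseteq\stable{\cC}\subseteq\newton{\cC}\subseteq\cC^*\subseteq\vnp^*\subseteq\vnp.
\]
Take $\cC=\vnp$ for (a), and $\cC=\vp$ for (b).
\end{proof}

\begin{theorem}\label{tstable}
$\stable{\cC}\subseteq\newton{\cC}$.
\end{theorem}

\begin{proof}
Clearly $\cC\subseteq\newton{\cC}$. Let $f$ be a stable degeneration of $g$, with $\{g_n\}\in\cC$. By (F1) and (F2), $g\circ(UDV)=f+O(t)$, where $D=\diag(t^{w_1},\dots,t^{w_m})$ and $\det(UDV)=1$. Since $\det U$ and $\det V$ are units of $\F[[t]]$, we have $\det D=1$. After moving a diagonal factor from $U$ to $V$, we may assume that $\det U=\det V=1$. Put $g'=g\circ U(0)$ and $f'=f\circ V(0)^{-1}$. Then $g\circ U=g'+O(t)$ and $(g\circ U)\circ D=f'+O(t)$. Comparing the coefficients of $x^e$ gives
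\[
t^{\langle w,e\rangle}\bigl(g'_e+O(t)\bigr)=f'_e+O(t).
\]
Therefore $g'_e=0$ if $\langle w,e\rangle<0$, $g'_e=f'_e$ if $\langle w,e\rangle=0$, and $f'_e=0$ if $\langle w,e\rangle>0$.

By the first statement, $h=\sum_{\langle w,e\rangle=0}g'_ex^e$ is a Newton degeneration of $g'$, whose family is in $\cC$. By the other two, $h=\lim_{t\to0}f'\circ D^{-1}$, so $h$ is in the closure of the orbit of $f$. That orbit is closed. Hence $f$ is obtained from $h$ by a linear change of variables.
\end{proof}

The next lemma moves a long sum out of the argument of a low-degree polynomial.

\begin{lemma}\label{ldiff}
For all $d$ and $M$ there are integers $\gamma_0,\dots,\gamma_d$ with the following property. If $R$ is a commutative ring, $g\in R[y_1,\dots,y_l]$ has degree at most $d$, and $z_0,\dots,z_{M-1}\in R^l$, then
\[
g(z_0+\dots+z_{M-1})=\sum_{r=0}^d\gamma_r\sum_{0\le a_1<\dots<a_r<M}g(z_{a_1}+\dots+z_{a_r}).
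\]
\end{lemma}

\begin{proof}
Let $\tau_a$ be the shift $\phi(y)\mapsto\phi(y+z_a)$ on $R[y]$. The shifts commute, and each $\tau_a-1$ lowers degrees and kills constants. So a product of more than $d$ of the operators $\tau_a-1$ kills $g$. Writing $\tau_a=1+(\tau_a-1)$ and expanding, we get
\[
\Bigl(\prod_a\tau_a\Bigr)g
=\sum_{|T|\le d}\Bigl(\prod_{a\in T}(\tau_a-1)\Bigr)g
=\sum_{|T|\le d}\ \sum_{S\subseteq T}(-1)^{|T|-|S|}\Bigl(\prod_{a\in S}\tau_a\Bigr)g.
\]
A set $S$ of size $r$ has total coefficient $\gamma_r=\sum_{j=0}^{d-r}(-1)^j\binom{M-r}{j}$. Now evaluate at $y=0$.
\end{proof}

\begin{theorem}\label{tstar}
$\vnp^*\subseteq\vnp$.
\end{theorem}

\begin{proof}
Let $f$ be as in \eqref{edef}, where $g(y)=\sum_eh(y,e)$ with $e$ Boolean and $\{h_n\}\in\vp$. Put $d=\max(1,\deg g)$ and $M=2K+1$. Then $f$ is the constant term of the Laurent polynomial $G(t)=g\bigl(\sum_at^{a-K}v(a,x)\bigr)$, whose exponents lie in $[-dK,dK]$.

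Choose $N\in\{dK+1,dK+2\}$ that is nonzero in $\F$, and a primitive $N$-th root of unity $\omega\in\F$. Since $\sum_{u<N}\omega^{uk}=0$ for $0<|k|<N$, we have $f=N^{-1}\sum_{u<N}G(\omega^u)$. Applying Lemma~\ref{ldiff} over $R=\F[x]$ to each $G(\omega^u)$ gives
\begin{equation}\label{emain}
\boxed{\;
f(x)=\sum_{r=0}^d\frac{\gamma_r}{N}\ \sum_{u=0}^{N-1}\ \sum_{0\le a_1<\dots<a_r<M}\ \sum_e\
h\Bigl(\sum_{i=1}^r\omega^{u(a_i-K)}\,v(a_i,x),\ e\Bigr).\;}
\end{equation}

It remains to write the indices in binary. Take $L=\poly(n)$ with $2^L>\max(M,N)$, and let $u,a_1,\dots,a_d$ be blocks of $L$ variables each. (The circuit $C$ inside $v$ ignores any surplus high-order bits.) For $0\le r\le d$, put
\begin{align*}
I_r&=\LT(u,N)\prod_{i<r}\LT(a_i,a_{i+1})\prod_{i\le r}\LT(a_i,M)\prod_{i>r}\LT(a_i,1),\\
H_r&=h\Bigl(\sum_{i=1}^rP_\omega(u,a_i)\,P_{1/\omega}(u,K)\,v(a_i,x),\ e\Bigr).
\end{align*}
On Boolean inputs, $I_r$ is the indicator of the conditions $u<N$, $a_1<\dots<a_r<M$, and $a_{r+1}=\dots=a_d=0$. When these hold, $H_r$ is the summand in \eqref{emain}. Hence $f$ is the sum of
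\[
H=N^{-1}\sum_{r=0}^d\gamma_r\,I_r\,H_r
\]
over all Boolean values of $(u,a_1,\dots,a_d,e)$. The polynomial $H$ is assembled from polynomially many copies of $h$, $C$, and the polynomials \eqref{egadgets}. Its degree is $O\bigl(dL^2+(L^2+\deg C)\deg h\bigr)$. So $\{H_n\}\in\vp$, and $\{f_n\}\in\vnp$.
\end{proof}

\begin{remark}\label{rsum}
A variant of the definition in \cite{GMQ} allows coefficients of the form $\sum_{b\in\{0,1\}^\beta}C(i,j,a,b)$, with $\beta=\poly(n)$. The argument of $g$ is then a sum of $2^\beta M$ vectors $t^{a-K}v(a,b,x)$. Number them by $2^\beta a+b$, so that $a$ and $b$ are the high and low bits of the index. The proof of Theorem~\ref{tstar} applies with $2^\beta M$ in place of $M$, so Theorem~\ref{tmain} holds for this variant too.
\end{remark}

\section{Coefficient circuits of unbounded degree}\label{sadditional}

The proof of Theorem~\ref{tmain} is complete, and we now return to the point raised in Section~\ref{sdegree}. By Remark~\ref{rsum}, the following proposition shows that in positive characteristic the theorem needs no bound on the degree of $C_n$. Results of this type are due to Malod \cite{Malod}; cf.\ also \cite{BDS24}. We include a direct proof.

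\begin{prop}
Fix $\F$ of characteristic $p>0$. Let $C(z)$ be a circuit of fan-in two with $s$ gates, counting inputs and constants. Then there is a polynomial $D(z,b)$, with $\poly(s)$ variables, degree, and circuit size, such that $C(z)=\sum_{b\text{ Boolean}}D(z,b)$ for all Boolean $z$.
\end{prop}

\begin{proof}
Let $q=p^s$ and $\delta(X)=1-X^{q-1}$. On $\F_q\subseteq\F$, the polynomial $\delta$ is the indicator of $0$. Replacing the constants $\alpha_1,\dots,\alpha_k$ of $C$ by variables gives a polynomial $\widehat C(z,Y)$ over $\F_p$ of degree less than $q$. For Boolean $z$, interpolation on $\F_q^k$ yields
\[
C(z)=\sum_{\eta\in\F_q^k}\widehat C(z,\eta)\prod_i\delta(\eta_i-\alpha_i)
=\sum_{\xi\in\F_q^s}\xi_{\mathrm{out}}\prod_{\text{gates }\nu}\delta(\xi_\nu-\rho_\nu).
\]
Here $\rho_\nu$ is the label of $\nu$ if $\nu$ is a variable or a constant, and otherwise is the sum or product of the $\xi$-values of its children. The second equality holds because the factors at the non-constant gates force $\xi$ to be the list of gate values of $\widehat C(z,\eta)$, where $\eta$ is the restriction of $\xi$ to the constant gates.

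Expand each $\xi_\nu$ in a basis of $\F_q$ over $\F_p$. Write each coordinate $c\in\{0,\dots,p-1\}$ in binary, and enforce its range by a factor $\LT(c,p)$. Let $b$ collect all these bits. Then $\xi_{\mathrm{out}}$ is linear in $b$, and $R_\nu=\xi_\nu-\rho_\nu$ has degree at most two in $(z,b)$. On Boolean points, $R_\nu^{p^j}$ agrees with the polynomial $R_{\nu,j}$ obtained by raising the coefficients of $R_\nu$ to the power $p^j$. Since $q-1=(p-1)\sum_{j<s}p^j$, we may replace $\delta(R_\nu)$ by $1-\prod_{j<s}R_{\nu,j}^{\,p-1}$. The summand then has size and degree $\poly(s)$.
\end{proof}

This argument relies on the Frobenius map, and so it leaves the following question.

\begin{question}
In characteristic zero, does Theorem~\ref{tstar} extend to coefficient circuits of polynomial size and exponential degree?
\end{question}

\begin{thebibliography}{99}
\bibitem{BDS24} C. S. Bhargav, P. Dwivedi, and N. Saxena. Learning the coefficients: a presentable version of border complexity and applications to circuit factoring. In \emph{Proc.\ STOC}, 2024.
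\bibitem{BDS25} C. S. Bhargav, P. Dwivedi, and N. Saxena. A primer on the closure of algebraic complexity classes under factoring. arXiv:2506.19604, 2025.
\bibitem{Bini} D. Bini. Relations between exact and approximate bilinear algorithms. Applications. \emph{Calcolo}, 17:87--97, 1980.
\bibitem{BCS} P. B\"urgisser, M. Clausen, and M. A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.
\bibitem{DL} P. Dutta and V. Lysikov. Recent advances in debordering methods. arXiv:2510.13049, 2025.
\bibitem{GMQ} J. A. Grochow, K. D. Mulmuley, and Y. Qiao. Boundaries of VP and VNP. In \emph{Proc.\ ICALP}, 2016. Full version: arXiv:1605.02815.
\bibitem{Kempf} G. R. Kempf. Instability in invariant theory. \emph{Ann.\ of Math.}, 108:299--316, 1978.
\bibitem{Malod} G. Malod. The complexity of polynomials and their coefficient functions. In \emph{Proc.\ CCC}, 2007.
\bibitem{MP08} G. Malod and N. Portier. Characterizing Valiant's algebraic complexity classes. \emph{J.\ Complexity}, 24:16--38, 2008.
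\bibitem{GIT} D. Mumford, J. Fogarty, and F. Kirwan. \emph{Geometric Invariant Theory}. Springer, third edition, 1994.
\bibitem{Schrijver} A. Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\bibitem{Str73} V. Strassen. Vermeidung von Divisionen. \emph{J.\ Reine Angew.\ Math.}, 264:184--202, 1973.
\bibitem{Val79} L. G. Valiant. Completeness classes in algebra. In \emph{Proc.\ STOC}, 1979.
\bibitem{Val82} L. G. Valiant. Reducibility by algebraic projections. \emph{Enseign.\ Math.}, 28:253--268, 1982.
\end{thebibliography}

\end{document}
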